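\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{openq}[defn]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=\roman*)}

\title{The Regular Homotopy Classes of Immersed Spheres\\ without Triple or Quadruple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the components of the space of immersed $2$-spheres in $\R^3$ without triple points. They correspond bijectively to an explicit set of labelled trees modulo two combinatorial moves. From these trees we extract a computable invariant, the core, which can be prescribed independently of Seidel's invariant $F$. In particular, $F$ is not complete: each of its values is taken on infinitely many components. We also settle the case of quadruple points. For every closed connected surface, a generic regular homotopy with an even number of quadruple points can be replaced by one with none. Hence the space of immersed spheres without quadruple points has exactly two components.\footnote{Mathematics Subject Classification 57R42; 57R45, 57M15. Keywords: Triple Points, Quadruple Points, Tree, Folding}
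\end{abstract}

\section{Introduction}
By a theorem of Smale, any two immersions of $\S^2$ into $\R^3$ are regularly homotopic \cite{Smale}. This changes once we limit the number of sheets that may pass through a point. For a closed surface $\Sigma$, let $\Imm_{<n}(\Sigma,\R^3)$ be the space of immersions under which every point has fewer than $n$ preimages. For $\Sigma=\S^2$, this space has two components if $n=2$ \cite{Alexander}, and by general position it is connected if $n\geq5$. This paper treats the cases $n=3$ and $n=4$.

For $n=4$ there are at least two components, because a sphere cannot be everted without a quadruple point \cite{MB}. Nowik extended the underlying parity statement to all surfaces.
\begin{theorem*}[\cite{Nowik}]
A generic regular homotopy of a closed surface in $\R^3$ that starts and ends at the same immersion has an even number of quadruple points.
\end{theorem*}

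For $n=3$, Seidel \cite{Seidel} found infinitely many components. The double point curves of a generic $f\in\Imm_{<3}(\S^2,\R^3)$ cut $\S^2$ into pieces, which are the vertices of a tree. Its edges come in pairs, and each vertex $v$ carries an odd integer $\delta(v)$ (see Section~\ref{sec_diagram}). Direct every edge away from its partner, write $\deg^-(v)$ for the indegree and $e_k$ for the $k$-th unit vector of $\Z^\Z$, and put
\[
F(f):=\sum_v\bigl(1-\deg^-(v)\bigr)\,e_{\delta(v)}.
\]
\begin{theorem*}[{\cite[Theorems 1.3 and 1.4]{Seidel}}]
$F$ is constant on the components of $\Imm_{<3}(\S^2,\R^3)$. Its image is the set $U$ of finite integer combinations of the $e_k$, $k$ odd, whose coefficients add up to $1$.
\end{theorem*}
Seidel leaves open whether $F$ is complete, whether $\Imm_{<4}(\S^2,\R^3)$ has more than two components, and whether quadruple points separate a certain sphere of revolution $j$ from all embedded spheres. We replace $F$ by a complete invariant and answer all three questions in the negative.

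Several ingredients go back to earlier work. The trees that arise from immersions were characterized by Lippner \cite{Lippner} and Kalm\'ar \cite{Kalmar}, and Proposition~\ref{prop_realize} is a variant of their results. Our folds are a paired version of those of Stallings \cite{Stallings}. The core is modelled on the unique minimal diagram of a doodle, that is, of a plane curve up to homotopy without triple points \cite{Khovanov}. Section~\ref{sec_quad} starts from the observation that the tube of a connected sum can be moved without creating quadruple points, which appears in \cite[Section 2]{TT}.

Section~\ref{sec_main} states the results, and Sections~\ref{sec_table} and~\ref{sec_Willmore} draw consequences. Conventions are collected in Section~\ref{sec_prelim}. Diagrams are introduced in Section~\ref{sec_diagram} and their moves in Section~\ref{sec_moves}. The three main theorems are proved in Sections~\ref{sec_class}, \ref{sec_core} and~\ref{sec_quad}.

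\subsection{Main Results}\label{sec_main}
We write $f\sim g$ if $f$ and $g$ lie in the same component of $\Imm_{<3}(\S^2,\R^3)$. The \emph{diagram} $D_f$ of a generic $f$ is Seidel's tree with one more datum, which records the unbounded component of $\R^3\setminus f(\S^2)$. An abstract diagram is \emph{proper} if no edge is paired with itself, and \emph{admissible} if a graph built from it has a prescribed number of components (Definition~\ref{def_diagram}). There are two moves (Definition~\ref{def_moves}): a \emph{fold} identifies two adjacent edges and also their partners, and a \emph{deletion} removes paired edges that end in leaves.

\begin{theorem}\label{thm_class}
The map $f\mapsto D_f$ induces a bijection from the set of components of $\Imm_{<3}(\S^2,\R^3)$ onto the set of proper admissible diagrams, modulo isomorphisms and modulo folds and deletions between such diagrams.
\end{theorem}

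To compute with this classification, we also allow an edge to be folded onto its own partner. An admissible diagram is \emph{reduced} if it admits no move at all. Let $\mathcal R$ be the set of isomorphism classes of reduced diagrams, where the two diagrams with a single vertex count as one \emph{trivial} element.

\begin{theorem}\label{thm_core}
All maximal sequences of moves starting at $D_f$ end at the same element $C(f)\in\mathcal R$, the \emph{core} of $f$. Moreover:
\begin{enumerate}
\item The core is invariant under regular homotopies without triple points.
\item The set $\mathcal R$ is infinite, and $(F,C):\Imm_{<3}(\S^2,\R^3)\to U\times\mathcal R$ is surjective.
\item If $D_f$ is reduced and $g\sim f$ is generic, then either $D_g\cong D_f$, or $g$ has more double point curves than $f$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_quad}
Let $\Sigma$ be a closed connected surface, orientable or not. Two immersions that are joined by a generic regular homotopy with $k$ quadruple points lie in the same component of $\Imm_{<4}(\Sigma,\R^3)$ if and only if $k$ is even. The space $\Imm_{<4}(\Sigma,\R^3)$ has exactly $2^{3-\chi(\Sigma)}$ components.
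\end{theorem}
The ``only if'' part is Nowik's theorem. Our contribution is the converse.

\subsection{The Space of Immersed Spheres without $n$-tuple Points}\label{sec_table}
Table~\ref{tab} summarizes the outcome. Its third row answers \cite[Question 1.6]{Seidel}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Space & Number of components & \\
\midrule
$\Imm_{<2}(\S^2,\R^3)$ & $2$ & \cite{Alexander}\\
$\Imm_{<3}(\S^2,\R^3)$ & $\infty$ for each value of $F$ & Theorems~\ref{thm_class} and~\ref{thm_core}\\
$\Imm_{<4}(\S^2,\R^3)$ & $2$ & Theorem~\ref{thm_quad}\\
$\Imm_{<n}(\S^2,\R^3)$, $n\geq5$ & $1$ & \cite{Smale}\\
\bottomrule
\end{tabular}
\caption{Components of the spaces of immersed spheres of bounded multiplicity.}\label{tab}
\end{table}

Theorem~\ref{thm_class} turns the classification for $n=3$ into a purely combinatorial problem, and by Theorem~\ref{thm_core} two reduced proper diagrams represent the same component only if they are isomorphic. We do not obtain an algorithm for arbitrary pairs of diagrams, and we do not claim that $(F,C)$ is complete. The difficulty is that an edge $a$ can sometimes be folded either onto an edge $b$ or onto the partner of $b$, and the core forgets this choice.

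\begin{openq}
Is the equivalence relation of Theorem~\ref{thm_class} decidable?
\end{openq}

\subsection{Applications to Willmore Energy}\label{sec_Willmore}
Let $e$ be the standard embedding with outward normal, and let $j$ be the sphere of revolution with one double point curve and $F(j)=e_3$ from \cite[Section 1.3]{Seidel}. The following answers \cite[Question 1.8]{Seidel}.

\begin{cor}\label{cor_j}
Every immersed sphere without quadruple points, and in particular $j$, can be joined to exactly one of $e$ and $-e$ by a regular homotopy without quadruple points.
\end{cor}
\begin{proof}
There are two components by Theorem~\ref{thm_quad}, and $e$ and $-e$ lie in different ones by \cite{MB}.
\end{proof}

An immersion with an $n$-tuple point has Willmore energy $W\geq4\pi n$ \cite{LY}. M\"ader-Baumdicker and Seidel ask in \cite[Section 1.6]{MBS} whether a sphere with $W\leq16\pi$ that can be joined to a round sphere without quadruple points can also be joined to one without exceeding its initial energy. The answer is no. There are spheres $f\sim j$ with $W(f)<12\pi$ \cite[Section 1.3]{MBS}. Corollary~\ref{cor_j} applies to them, but every regular homotopy from such an $f$ to a round sphere has a triple point, since $F(f)=e_3$, and so reaches the energy $12\pi$.

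It is also shown in \cite[Section 1.3]{MBS} that a sphere without triple points and with $W\leq12\pi$ lies in the component of one of $\pm e,\pm j$. These four have trivial core (Example~\ref{ex_jcore}). Therefore $W(f)>12\pi$ whenever $C(f)$ is nontrivial, regardless of the value of $F(f)$.

\section{Preliminaries}\label{sec_prelim}
All maps are smooth, and spaces of immersions carry the $C^\infty$-topology. The subspaces $\Imm_{<n}$ are open. An immersion is \emph{generic} if it looks locally like one, two or three coordinate planes. Generic immersions are dense, so an invariant need only be defined on them.

After a small perturbation, a regular homotopy between generic immersions is \emph{generic}: it leaves the generic immersions at finitely many times only, at which it crosses one of four walls $E$, $H$, $T$, $Q$ transversally \cite{Goryunov}, \cite[Section 2]{Seidel}. At $T$, a double point curve is tangent to a third sheet. The other crossings have the following local models with parameter $\lambda$.
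\begin{align*}
E&:\quad z=0,\quad z=x^2+y^2+\lambda,\\
H&:\quad z=0,\quad z=x^2-y^2+\lambda,\\
Q&:\quad x=0,\quad y=0,\quad z=0,\quad x+y+z=\lambda.
\end{align*}
Only $E$ and $H$ can occur in $\Imm_{<3}$.

For an immersed closed oriented surface, the \emph{degree} of a point in the complement is the winding number of the surface about that point. The degrees on the two sides of a sheet differ by one. We call the side of larger degree the \emph{upper side} and the other one the \emph{lower side}.

We use Alexander's theorem that embedded spheres in $\R^3$ bound balls \cite{Alexander}, Dehn's lemma \cite{Hempel}, the Poincar\'e conjecture \cite{MT}, and the fact that any two orientation-preserving embeddings of a $3$-ball into a connected oriented $3$-manifold are isotopic \cite{Hirsch}. By \cite{SmaleDiff}, orientation-preserving diffeomorphisms of $\S^2$, and diffeomorphisms of a surface supported in a disk, are isotopic to the identity. Reparametrizing by them never changes the component of an immersion.

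\section{The Diagram of a Generic Immersed Sphere without Triple Points}\label{sec_diagram}
Throughout, $s$ and $t$ denote signs $\pm1$.

\begin{defn}\label{def_diagram}
A \emph{paired tree} consists of a finite tree, an involution $P$ of its edges, and an odd integer $\delta(v)$ for each vertex $v$. We require that the endpoints of each edge $a$ can be named $a_-,a_+$ so that $\delta(a_+)=\delta(a_-)+2$, and that $\delta((Pa)_s)=\delta(a_s)$. It is \emph{proper} if $P$ fixes no edge.

Each vertex $v$ has two \emph{sides} $v^t$, of \emph{degree} $(\delta(v)+t)/2$. The \emph{corner graph} $\Lambda$ has the sides as its vertices. Its edges are the \emph{corners} $[a;s,t]=[Pa;t,s]$, where
\[
[a;s,t]\quad\text{joins}\quad (a_s)^t\quad\text{and}\quad((Pa)_t)^s.
\]
The components of $\Lambda$ are called \emph{regions}. All sides in a region have the same degree.

A \emph{diagram} is a paired tree in which one region of degree $0$ is \emph{marked}. It is \emph{admissible} if $r=n+2$, where $r$ is the number of regions and $n$ is the number of orbits of $P$.
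\end{defn}

To a proper paired tree we associate a $3$-manifold. Choose disjoint circles in $\S^2$, one for each edge, whose dual tree is the given one. This choice is unique up to an orientation-preserving diffeomorphism. Around the circle $a$ take an annulus $A_a$ with positively oriented coordinates $(\theta,x)\in\S^1\times[-1,1]$, where $x$ increases towards $a_+$. The \emph{thickening} $N$ is obtained from $\S^2\times[-1,1]$ by the identifications
\[
A_a\times[-1,1]\ni(\theta,x,y)\ \longleftrightarrow\ (-\theta,y,x)\in A_{Pa}\times[-1,1].
\]
They preserve orientation. The zero section is an immersion $\iota:\S^2\to N$, whose double points form a link $L=\{x=y=0\}$. We orient $N$ so that, for every orientation-preserving embedding $\phi:N\to\R^3$, the sphere $\S^2\times\{1\}$ lies on the upper side of $\phi\circ\iota$.

The boundary $\partial N$ contains one planar surface for each side $v^t$, namely the part of $v\times\{t\}$ outside the annuli. These surfaces are glued along the \emph{corner circles} $\{x=s,\ y=t\}$, one for each corner $[a;s,t]$, in the pattern given by $\Lambda$. So the components of $\partial N$ correspond to the regions.

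\begin{lem}\label{lem_cut}
Choose a spanning forest of $\Lambda$. There are $r-2$ corners outside of it, and their circles bound disjoint disks in $N\setminus L$. Cutting $N$ along these disks gives a connected manifold $N_0$, bounded by $r$ spheres, whose fundamental group is free of rank $n+2-r$.
\end{lem}
\begin{proof}
The graph $\Lambda$ has $4n+2$ vertices, $4n$ edges and $r$ components, which gives the count. Both spheres $\S^2\times\{\pm1\}$ are mapped into $N\setminus L$, and each corner circle is the image of a circle on one of them. So it is null-homotopic in $N\setminus L$. Dehn's lemma provides embedded disks, and surgery along innermost intersection circles makes them disjoint.

After cutting, each component of $\partial N$ becomes a union of planar surfaces glued along a tree and capped with disks, hence a sphere. The two sides of each disk lie on the same sphere, so $N_0$ is connected. Thus $\pi_1(N)$ is the free product of $\pi_1(N_0)$ and a free group of rank $r-2$. On the other hand, $N$ is homotopy equivalent to $\S^2$ with $n$ cylinders attached along both ends. So $\pi_1(N)$ is free of rank $n$, and the last claim follows.
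\end{proof}

\begin{cor}\label{cor_ineq}
Every paired tree, proper or not, satisfies $r\leq n+2$.
\end{cor}
\begin{proof}
The proper case follows from Lemma~\ref{lem_cut}. In general, \emph{double} each fixed edge $a$: join $a_-$ to a new leaf with the value $\delta(a_+)$, and pair the new edge with $a$. In $\Lambda$ this removes a loop and attaches the two new sides by one corner each. Neither $r$ nor $n$ changes.
\end{proof}

Now let $f\in\Imm_{<3}(\S^2,\R^3)$ be generic. As in \cite[Section 3]{Seidel}, the preimage of each double point curve consists of two circles. Take the tree dual to all these circles, let $P$ exchange circles with the same image, and let $\delta(v)$ be the sum of the degrees on the two sides of the piece $v$.

Near a double point curve, the two sheets are the coordinate annuli of a solid torus $\S^1\times[-1,1]^2$. Along either sheet, $\delta$ increases by $2$ when we cross the other sheet towards its upper side. Hence we have a proper paired tree, and its thickening is a regular neighborhood of $f(\S^2)$. That is, after an orientation-preserving reparametrization, $f=\phi\circ\iota$ for an orientation-preserving embedding $\phi:N\to\R^3$.

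Since $N$ is connected, each component of $\partial N$ faces its own component of $\R^3\setminus f(\S^2)$, and the two notions of degree agree. We call the one facing the unbounded component \emph{outermost}. Marking its region defines the diagram $D_f$.

\begin{ex}\label{ex_j}
The diagram of $\pm e$ is a single vertex with $\delta=\pm1$. The diagram of $j$ is a path $w_1,v,w_2$ with values $1,3,1$ \cite[Section 3]{Seidel}. Its regions are $\{w_1^-,w_2^-\}$, $\{w_1^+,v^-,w_2^+\}$ and $\{v^+\}$, and the first one is marked.
\end{ex}

\begin{prop}\label{prop_realize}
A proper diagram is the diagram of a generic $f\in\Imm_{<3}(\S^2,\R^3)$ if and only if it is admissible.
\end{prop}
\begin{proof}
If $N$ embeds in $\R^3$, then so does $N_0$. By Alexander's theorem, $N_0$ is then a ball with some smaller balls removed, and Lemma~\ref{lem_cut} gives $r=n+2$.

Conversely, let $r=n+2$. Then $N_0$ is simply connected, so it is a punctured $3$-sphere by the Poincar\'e conjecture. Embed it in $\R^3$, preserving orientation, with the marked boundary sphere outermost. We recover $N$ by attaching $1$-handles, each with both ends on the same boundary sphere, and we place each handle in the complementary component bounded by that sphere. This gives an embedding $\phi$ of $N$. The immersion $\phi\circ\iota$ has the given tree, pairing and marking. Its function $\delta$ differs from the given one by a constant, which vanishes because the marked region has degree $0$.
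\end{proof}

\section{Folds and Deletions}\label{sec_moves}
\begin{defn}\label{def_moves}
The following are the \emph{moves} on an admissible diagram.
\begin{enumerate}
\item Let $a\neq b$ be edges with $a_s=b_s$ and $(Pa)_t=(Pb)_t$. The \emph{fold} at the corners $[a;s,t]$ and $[b;s,t]$ identifies $a$ with $b$ and $Pa$ with $Pb$, respecting $\delta$.
\item Let $a_s$ and $(Pa)_t$ be leaves, where we require $s=t$ if $Pa=a$. The corner $[a;s,t]$ and its endpoints then form a region. If this region is not marked, the \emph{deletion} at $[a;s,t]$ removes $a$, $Pa$ and these leaves.
\end{enumerate}
A move between proper diagrams is called \emph{proper}.
\end{defn}

Identifying two adjacent edges of a tree in this way gives a tree, so both moves produce paired trees. On a proper diagram, the only move that is not proper is a fold with $b=Pa$.

\begin{lem}\label{lem_moves}
The result of a move satisfies $r=n+2$. Every region, except the one removed by a deletion, passes to a single region of the result. Hence the result inherits a marking and is an admissible diagram.
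\end{lem}
\begin{proof}
Let $r'$ and $n'$ refer to the result.

A fold identifies the vertices $a_{-s},b_{-s}$ and the vertices $(Pa)_{-t},(Pb)_{-t}$, and the new corner graph is a quotient of the old one. The sides $(a_{-s})^t$ and $(b_{-s})^t$ already lie in one region, as both are joined to $((Pa)_t)^{-s}$. Likewise, $((Pa)_{-t})^s$ and $((Pb)_{-t})^s$ are both joined to $(a_s)^{-t}$. The two remaining identifications of sides both merge the region of $[a;-s,-t]$ with that of $[b;-s,-t]$. If $b=Pa$, then $s=t$ and these two corners coincide, so $r'=r$ and $n'=n$. Otherwise $n'=n-1$ and $r'\geq r-1$, and Corollary~\ref{cor_ineq} forces equality.

After a deletion we have $n'=n-1$, and the new corner graph is a subgraph of the old one. The sides $(a_s)^{-t}$ and $((Pa)_t)^{-s}$ are joined to sides of the surviving vertices $(Pa)_{-t}$ and $a_{-s}$. So every region but one contains a surviving side, and $r'\geq r-1$. By Corollary~\ref{cor_ineq} equality holds, which means that no region falls apart.
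\end{proof}

\begin{ex}\label{ex_jcore}
The diagram $D_j$ admits no proper move, because the region between its leaves is marked. However, its two edges can be folded onto each other. Then $v$ is a leaf and $\{v^+\}$ is not marked, so a deletion leaves a single vertex. The same holds for $-j$.
\end{ex}

\begin{prop}\label{prop_crossing}
Let $f$ and $g$ be joined by a generic regular homotopy in $\Imm_{<3}(\S^2,\R^3)$ with a single crossing. Then one of $D_f$, $D_g$ arises from the other by a proper move.
\end{prop}
\begin{proof}
The crossing takes place in a small ball. So $\delta$ is unchanged outside this ball, and some side faces the unbounded component both before and after. It is therefore enough to follow the circles on $\S^2$.

At an $E$-crossing, two paired circles shrink to points. They bound disks whose images enclose a bounded region, so this is a deletion.

Before an $H$-crossing, the local model contains an embedded bigon between the two sheets, with its vertices on double point curves; for $\lambda<0$ it lies in the plane $y=0$. The crossing pushes one sheet across the bigon. The boundary of the bigon lifts to two disjoint arcs in $\S^2$, one from a circle $a$ to a circle $b$ and one from $Pa$ to $Pb$, and the circles change by band surgery along these arcs. Each arc stays on one side of the other sheet. So the first lies in a piece $a_s=b_s$ and the second in a piece $(Pa)_t=(Pb)_t$.

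If $b\notin\{a,Pa\}$, the bands merge $a_{-s}$ with $b_{-s}$ and $(Pa)_{-t}$ with $(Pb)_{-t}$, and they disconnect no piece. This is a proper fold.

The case $b=Pa$ does not occur, as is also shown in \cite[Lemma 4.2]{Seidel}. Indeed, the boundary of the bigon would represent twice a basis element of $H_1(N)\cong\Z^n$. Adding a neighborhood of the bigon to $N$ would give a compact submanifold of $\R^3$ with torsion in its first homology, contrary to Alexander duality.

If $b=a$, both circles split in two. The reverse crossing then lowers the number of circles, so it belongs to the first case.
\end{proof}

\section{Proof of Theorem~\ref{thm_class}}\label{sec_class}
We show that the diagram determines the component, and then that every proper move is geometric. Both steps rest on the same observation: two cylinders, each containing an embedded part of the surface, can pass through each other without creating a triple point.

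\begin{lem}\label{lem_twist}
Let $\Delta$ be a disk and $Z$ a finite union of disjoint circles in its interior. Suppose that the part of $f\in\Imm_{<3}(\S^2,\R^3)$ in a cylinder $\Delta\times[0,1]\subseteq\R^3$ is an embedding with image $Z\times[0,1]$. Let $f'$ be obtained by twisting the cylinder by a whole number of turns about its axis. Up to an orientation-preserving reparametrization, $f'$ is joined to $f$ by a regular homotopy without triple points that is supported in the cylinder.
\end{lem}
\begin{proof}
We use induction on the number of circles, the case $Z=\emptyset$ being trivial. Let $\Delta_1,\dots,\Delta_k\subseteq\Delta$ be the disks bounded by the outermost circles of $Z$. After an isotopy, they are small and round. The twist turns the solid tubes $\Delta_i\times[0,1]$ into a pure braid. Undo this braid by passing the tubes, with their contents, through each other two at a time. Only double points appear.

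Each tube is now back in its place, twisted by a whole number of turns about its own axis. On the wall $\partial\Delta_i\times[0,1]$ this is a reparametrization. The contents lie in a slightly thinner cylinder with fewer circles, to which the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop_unique}
If $D_f\cong D_g$, then $f\sim g$.
\end{prop}
\begin{proof}
After reparametrizing, $f=\phi_0\circ\iota$ and $g=\phi_1\circ\iota$, where $\phi_0,\phi_1$ are orientation-preserving embeddings of the same thickening $N$ with the same outermost boundary component. Take the disks of Lemma~\ref{lem_cut} transverse to $\iota$, and write $N$ as the union of $N_0$ and $1$-handles $\Delta\times[0,1]$. The disks avoid $L$, and their boundaries avoid $\iota(\S^2)$. So we may assume that the part of $\iota$ in each handle is an embedding with image $Z\times[0,1]$ as in Lemma~\ref{lem_twist}.

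By Alexander's theorem, the inner boundary spheres of $\phi_i(N_0)$ bound balls. Hence both restrictions $\phi_i|_{N_0}$ extend to orientation-preserving embeddings of a $3$-ball, and they are ambient isotopic. We may thus assume that $\phi_0=\phi_1$ on a neighborhood of $N_0$.

Under either embedding, a handle lies in the component of $\R^3\setminus\phi_0(N_0)$ bounded by the sphere to which it is attached. This component is a ball or the exterior of a ball, so it is simply connected. The two systems of core arcs are therefore related by isotopies and crossing changes in the complement of $\phi_0(N_0)$. Make the handles thin and carry them along. They stay away from $\phi_0(L)$, and at a crossing change two segments of handles pass through each other. So the resulting regular homotopy of $f$ has no triple points.

Now the core arcs agree. By the uniqueness of tubular neighborhoods, the two embeddings differ on each handle, up to isotopy, by a whole number of twists. Lemma~\ref{lem_twist} removes these.
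\end{proof}

\begin{prop}\label{prop_geometric}
If $D'$ arises from the admissible diagram $D$ by a proper move, then there are generic immersions $f\sim f'$ with $D_f\cong D$ and $D_{f'}\cong D'$.
\end{prop}
\begin{proof}
For a deletion, take any $f$ with diagram $D$. The two leaves are disks whose images form an embedded sphere with a crease. This sphere bounds a component of $\R^3\setminus f(\S^2)$, which is not marked and hence is a ball. Push one of the disks across this ball and slightly beyond. Only two sheets are involved, and the result has diagram $D'$.

For a fold at $c_1=[a;s,t]$ and $c_2=[b;s,t]$, we choose an embedding of $N$ adapted to the move. Take an arc in the side $(a_s)^t\subseteq\partial N$ that joins the boundary circles belonging to $a$ and $b$. Take an arc in $((Pa)_t)^s$ that joins those belonging to $Pa$ and $Pb$. Since $a,b,Pa,Pb$ are distinct, the arcs can be chosen disjoint even if the two sides coincide. With matching endpoints, they form a simple closed curve $\ell\subseteq\partial N$ that crosses each of the corner circles $c_1,c_2$ once and meets no other.

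The corners $c_1$ and $c_2$ have the same endpoints in $\Lambda$, so some spanning forest omits $c_1$. Apply Lemma~\ref{lem_cut} to it. A $2$-handle attached to $N$ along $\ell$ cancels the $1$-handle belonging to $c_1$. The result $\widehat N$ is therefore diffeomorphic to $N_0$ with the other $1$-handles attached, and its boundary components still correspond to the regions. As in the proof of Proposition~\ref{prop_realize}, embed $\widehat N$ in $\R^3$ with the marked component outermost.

The restriction to $N$ gives an immersion $f$ with diagram $D$. The core disk of the $2$-handle extends to an embedded bigon between two sheets of $f$, whose interior avoids $f(\S^2)$. Pushing one sheet across it is an $H$-crossing. By the proof of Proposition~\ref{prop_crossing}, it performs the given fold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
The map is well defined by Propositions~\ref{prop_realize} and~\ref{prop_crossing}, and it is surjective by Proposition~\ref{prop_realize}. Suppose that $D_f$ and $D_g$ are connected by a chain of proper moves and their inverses through admissible diagrams. Proposition~\ref{prop_geometric} realizes each step by two immersions in the same component. Proposition~\ref{prop_unique} joins these pairs to each other and to $f$ and $g$. Hence $f\sim g$.
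\end{proof}

\section{Proof of Theorem~\ref{thm_core}}\label{sec_core}
In this section all moves are allowed, proper or not.

\begin{lem}\label{lem_confluent}
All maximal sequences of moves starting at an admissible diagram end at the same element of $\mathcal R$.
\end{lem}
\begin{proof}
Every move lowers the number of edges. By Newman's lemma \cite{Newman}, it suffices to show that the results of two moves on the same diagram can be made equal by further moves. Here, as in $\mathcal R$, we do not distinguish the two diagrams with one vertex.

\emph{Two folds.} The equations that permit a fold persist in any quotient. After one fold, the other is therefore still available or has already been accomplished. In either order, we reach the quotient by both identifications.

\emph{A deletion at $[a;s,t]$ and a move that involves neither $a$ nor $Pa$.} The second move affects neither the leaves $a_s,(Pa)_t$ nor the region between them, so the two moves commute.

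\emph{A deletion at $[a;s,t]$ and a fold of $a$ with an edge $b$.} A leaf lies on only one edge, so the fold is at $[a;-s,-t]$ and $[b;-s,-t]$. It lays the edges $a$ and $Pa$, with their leaves, onto $b$ and $Pb$.
\begin{itemize}
\item If $b=Pa$, the fold produces a fixed edge that can be deleted. Doing so gives the result of the original deletion.
\item If $Pa=a$ and $Pb\neq b$, the fold has the same result as the deletion followed by the fold of $b$ with $Pb$.
\item In all other cases, the fold and the deletion have the same result.
\end{itemize}
The markings agree, because the marked region contains a side that does not belong to a deleted leaf. A fold that involves $Pa$ also involves $a$, so it is covered by this case.

\emph{Two different deletions of the same orbit.} Then both ends of an edge are leaves, and the tree is a single fixed edge. Both results have one vertex.
\end{proof}

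\begin{lem}\label{lem_infinite}
There are spheres of revolution with reduced diagrams and arbitrarily many double point curves.
\end{lem}
\begin{proof}
Let $k\geq4$ be prime to $3$. The shadow of the closed $3$-braid $(\sigma_1\sigma_2)^k$ is a single closed plane curve with crossings $q_i$, $i\in\Z/2k$. Its four arcs at $q_i$ lead to the four distinct crossings $q_{i\pm1}$ and $q_{i\pm2}$. So no arc joins a crossing to itself, and no two arcs join the same two crossings.

Place the curve in an open half-plane and cut an arc that borders the unbounded face. Lead both ends perpendicularly to the boundary line, without new crossings, and rotate about this line. We obtain a generic sphere without triple points and with $2k$ double point curves. Its tree is a path, whose vertices are the arcs and whose pairs of edges are the crossings.

A fold with $b=Pa$ would need an arc from a crossing to itself. Any other fold would need two arcs between the same two crossings. A deletion would need the two halves of the cut arc to end at the same crossing. None of these exists.
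\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_core}]
The core is well defined by Lemma~\ref{lem_confluent}, which also shows that moves do not change it. Proposition~\ref{prop_crossing} now gives i).

In iii), the diagram $D_g$ has the same core as the reduced diagram $D_f$. If $D_g$ admits a move, it has more edges than $D_f$. Otherwise $D_g\cong D_f$; when both have one vertex, this follows from $F(e)\neq F(-e)$.

For ii), Lemma~\ref{lem_infinite} shows that $\mathcal R$ is infinite. Let $h\in U$ and $R\in\mathcal R$. Doubling the fixed edges of $R$ as in Corollary~\ref{cor_ineq} gives a proper admissible diagram that folds back to $R$. We adjust its value of $F$ by two operations at a vertex $w$. Let $\delta(w)=k$ and $k'=k\pm2$.
\begin{enumerate}[label=(\alph*)]
\item Attach to $w$ two leaves with value $k'$, and pair the two new edges.
\item Attach to $w$ a path $w,v,w'$ with $\delta(v)=k'$ and $\delta(w')=k$, and pair the two new edges.
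\end{enumerate}
Each operation adds one orbit and one region and merges no old regions, so the diagram stays proper and admissible. Operation (a) is undone by a deletion. Operation (b) is undone by a fold and a deletion, as in Example~\ref{ex_jcore}. So the core remains $R$.

Neither operation changes the directions of the old edges. In (a), the new edges point to the new leaves, so $F$ is unchanged. By repeating (a), we can make any odd integer a value of $\delta$. In (b), the new edges point from $v$ to $w$ and to $w'$, so $F$ changes by $e_{k'}-e_k$. Any two elements of $U$ differ by a sum of such vectors. We can therefore reach $F=h$, and Proposition~\ref{prop_realize} provides the immersion.
\end{proof}

\section{Proof of Theorem~\ref{thm_quad}}\label{sec_quad}
Let $\Sigma$ be a closed connected surface. We assume that it is oriented, and treat the nonorientable case at the end. We write $[f]$ for the component of $f$ in $\Imm_{<4}(\Sigma,\R^3)$. The aim is to show that all $Q$-crossings act on the set of components by one and the same involution.

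\begin{defn}
A \emph{system} is an immersion $u$, without quadruple points, of the disjoint union of $\Sigma$ and finitely many oriented spheres, together with a chosen side, upper or lower, of each sphere.

Put $u$ in general position. Join the chosen side of each sphere to the like side of $\Sigma$ by a thin tube along an arc in general position. Identify the connected sum with $\Sigma$ by a diffeomorphism that is the identity outside small disks around the feet of the tubes. The component of the resulting immersion is denoted by $[u]$.

When we add an embedded sphere to a system, its chosen side is always the outer one. Its \emph{sign} $\eta=\pm1$ is the degree that it gives to its interior.
\end{defn}

\begin{lem}\label{lem_tube}
The component $[u]$ does not depend on the arcs, and it is invariant under regular homotopies of $u$ without quadruple points. It is also unchanged in the following two cases.
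\begin{enumerate}
\item One of the tubes is attached beforehand.
\item The chosen side of one sphere is joined by a tube to the like side of a second sphere, and the new sphere inherits the chosen side of the second.
\end{enumerate}
\end{lem}
\begin{proof}
Tubes along disjoint arcs can be attached in any order, so it suffices to consider one tube at a time. Let $u_t$ be a generic regular homotopy without quadruple points, and let $c_0,c_1$ be arcs for $u_0,u_1$. The two surfaces to be joined are connected, and $\R^3$ is simply connected. So there is a family $c_t$ of immersed arcs that leave these surfaces perpendicularly on the prescribed side.

Regard the ends of $c_t$ as points of the surface, and put the family in general position. Consider the quadruple points of $u_t\cup c_t$ that have a preimage in the interior of the arc. Counting the parameter $t$, they form a set of dimension at most $1+(1+2+2+2)-9<0$, so there are none. A sufficiently thin tube along $c_t$ therefore gives a regular homotopy without quadruple points. The identification with $\Sigma$ is unique up to isotopy, by Section~\ref{sec_prelim}.

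This proves the first sentence and i). For ii), attach the second sphere first. It is then part of $\Sigma$, and the tube of the first sphere may end on it.
\end{proof}

\begin{lem}\label{lem_rules}
The following changes of a system preserve $[u]$. In each case, ``triple point'' refers to the components other than the spheres being removed.
\begin{enumerate}
\item Omitting an embedded sphere whose ball contains no triple point.
\item Replacing an embedded sphere by small spheres of the same sign, one around each triple point in its ball.
\item Omitting two concentric spheres of opposite signs with no triple point between them.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem_tube}, an embedded sphere may be moved by any isotopy that avoids the triple points of the other components.

i) Shrink the sphere inside its ball, and move it next to the appropriate side of $\Sigma$. With a short tube it is a bump on $\Sigma$, which can be flattened.

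ii) Join the small spheres by tubes inside the ball. They form a single embedded sphere that encloses all the triple points in question. It is parallel to the given sphere, with no triple point in between.

iii) Since the signs are opposite, the outer side of the inner sphere and the inner side of the outer sphere are like sides. Join them by a radial tube. The new sphere bounds the shell with this tube removed, so i) applies.
\end{proof}

The \emph{degree} $d(p)$ of a triple point $p$ is the degree of the octant at $p$ that lies on the lower side of all three sheets. Let $S_p^\eta$ be a small sphere of sign $\eta$ around $p$. In a $Q$-crossing from $f$ to $g$, one sheet is pushed across a triple point $p$ of three others. Equivalently, that sheet is joined by a short tube to a small sphere around $p$. So for one of the signs $\eta$ we have
\begin{equation}\label{eq_Q}
[g]=[f\sqcup S_p^\eta].
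\end{equation}

We compare the right-hand side with a standard model. For $i=1,2,3$, let $A_i$ be the unit sphere of sign $+1$ that passes through the origin and has its center on the negative $x_i$-axis. Flatten it slightly, so that it agrees with the plane $x_i=0$ in a small ball $B_0$ around the origin. The union $A=A_1\sqcup A_2\sqcup A_3$ has two triple points, the origin and $p'=-\frac23(1,1,1)$. Put $G^\eta:=A\sqcup S_0^\eta$, with $S_0^\eta$ inside $B_0$.

For $m\in\Z$, let $K_m$ be a nest of $|m|$ large concentric spheres around $G^\eta$, all with the sign of $m$. Define
\[
\tau_m^\eta[f]:=[f\sqcup K_m\sqcup G^\eta],
\]
where $K_m\sqcup G^\eta$ is placed far away from $f$. A regular homotopy stays in a bounded set, so by Lemma~\ref{lem_tube} this is a well-defined map on the set of components.

\begin{lem}\label{lem_model}
Let $u$ be a generic system.
\begin{enumerate}
\item If a copy of $G^\eta$ lies in a ball in the complement of $u$ where the degree is $m$, then $[u\sqcup G^\eta]=\tau_m^\eta[u]$.
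\item For every triple point $p$ of $u$, we have $[u\sqcup S_p^\eta]=\tau_{d(p)}^\eta[u]$.
\end{enumerate}
\end{lem}
\begin{proof}
Attach the tubes of $u$ first, away from the ball or from $p$. This does not change the degrees there, so we may assume that $u=f$ is an immersion of $\Sigma$.

i) Shrink the ball and move it far away along a path transverse to $f$. Whenever it reaches a sheet, let it push a finger of that sheet ahead of itself. Such a finger is a sphere around the ball, joined to the sheet by a tube. By Lemma~\ref{lem_tube}, we may replace the finger by this sphere as a further component. We include it in the ball and continue.

At the end, $f$ is as before, and $G^\eta$ lies far away inside a nest of spheres. The degree at the position of $G^\eta$ has never changed, so their signs add up to $m$. Cancelling neighbors of opposite signs by Lemma~\ref{lem_rules}~iii) leaves $K_m$.

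ii) Choose a chart $[-10,10]^3$ around $p$ in which $f$ consists of the three planes $x_i=0$, with lower sides $x_i>0$, and in which $S_p^\eta$ lies in $B_0$. Push the $i$-th sheet back to $x_i=-3$ over the square $[-5,5]^2$, but leave behind the sphere $A_i$, joined to the sheet by a short tube. This can be done through embedded disks whose intersection with $B_0$ does not change.

No quadruple point appears: outside $B_0$ the chart contains only three embedded sheets, and inside $B_0$ nothing moves. Let $f_0$ be the immersion with the three sheets pushed back and nothing left behind. By Lemma~\ref{lem_tube},
\[
[f\sqcup S_p^\eta]=[f_0\sqcup G^\eta].
\]
Here $[f_0]=[f]$, again because only three sheets move. The copy of $G^\eta$ lies on the lower side of all three sheets of $f_0$, where the degree is $d(p)$. Now apply i).
\end{proof}

\begin{prop}\label{prop_tau}
All maps $\tau_m^\eta$ are equal to a single involution $\tau$.
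\end{prop}
\begin{proof}
Fix $f$ and $m$, and let $u:=f\sqcup K_m\sqcup A$, with $K_m\sqcup A$ far from $f$. Let $S$ be a sphere of sign $+1$ that surrounds $A$ and lies inside $K_m$. The three spheres $A_i$ can be shrunk inside $S$ until they are disjoint, and then Lemma~\ref{lem_rules}~i) removes all spheres one after another. Hence $[u]=[u\sqcup S]=[f]$.

\emph{Step 1.} The sphere $S$ encloses the two triple points $0$ and $p'$ of $u$, both of degree $m$. By Lemmas~\ref{lem_rules}~ii) and~\ref{lem_model}~ii), we have $[u\sqcup S]=\tau_m^+\tau_m^+[u]$. Therefore
\[
(\tau_m^+)^2=\id\qquad\text{for all }m.
\]

\emph{Step 2.} Add to $u$ a small sphere of sign $+1$ around the origin. This raises the degree of the origin to $m+1$. Then add a still smaller sphere of sign $-1$. The two spheres cancel by Lemma~\ref{lem_rules}~iii), so $\tau_{m+1}^-\tau_m^+=\id$. With Step 1 we get
\[
\tau_{m+1}^-=\tau_m^+.
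\]

\emph{Step 3.} The system $u':=f\sqcup K_m\sqcup G^+$ has eight triple points inside $S$: the origin, the point $p'$, and the six points where $S_0^+$ meets the coordinate axes. Each lies on three of the four spheres of $G^+$. Its degree is $m+1$ if it is inside the fourth sphere, and $m$ otherwise. So the origin and the three points on the negative half-axes have degree $m+1$, and the other four have degree $m$. By Lemmas~\ref{lem_rules}~ii) and~\ref{lem_model} and by Step 1,
\[
\tau_{m+1}^+[f]=[u'\sqcup S]=(\tau_{m+1}^+)^4(\tau_m^+)^4[u']=[u']=\tau_m^+[f].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_quad}]
Let $\Sigma$ be orientable. By \eqref{eq_Q}, Lemma~\ref{lem_model} and Proposition~\ref{prop_tau}, every $Q$-crossing acts on components by the involution $\tau$. So if $f$ and $g$ are joined by a generic regular homotopy with $k$ quadruple points, then $[g]=\tau^k[f]$. For even $k$ this says $[g]=[f]$.

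Now let $\Sigma$ be nonorientable. The pairs consisting of a point of $\Sigma$ and a side at that point form a connected space. Lemma~\ref{lem_tube} therefore holds with unoriented spheres, and with tubes that may end on either side of $\Sigma$ or of the second sphere in ii). The proofs of Lemmas~\ref{lem_rules} and~\ref{lem_model} then apply with all signs omitted and with degrees taken modulo $2$. They give two maps $\tau_0$ and $\tau_1$.

In Lemma~\ref{lem_model}~ii), the sheets may now be pushed in either direction, so any of the eight octants can be used, and both parities occur among them. Hence every $Q$-crossing acts by $\tau_0$. Applied to a crossing from $f$ to $g$ and to its reverse, this gives $\tau_0^2[f]=\tau_0[g]=[f]$. So again any two consecutive $Q$-crossings lead back to the same component, and $[g]=[f]$ for even $k$.

In both cases, if $k$ is odd, then $[g]\neq[f]$ by Nowik's theorem. Odd $k$ occurs in every regular homotopy class, since we can create a triple point by finger moves and push a further sheet across it. So each regular homotopy class of immersions of $\Sigma$ contains exactly two components of $\Imm_{<4}(\Sigma,\R^3)$. The regular homotopy classes are in bijection with $H^1(\Sigma;\Z/2)$ \cite{JT,Pinkall}, which has $2^{2-\chi(\Sigma)}$ elements.
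\end{proof}

\end{document}
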